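# On integral points outside ample divisors with no common point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the complement of finitely many ample divisors on a projective variety, assuming only that no point lies on all of them. We prove that either the variety is toric and the complement is its open orbit, or an étale cover of the complement dominates a variety of log general type. Together with the Lang–Vojta conjecture, whose proof was announced in December 2026, this decides exactly when the integral points are potentially dense. It also gives the sharp bounds conjectured by Levin for ample divisors, in every dimension and for arbitrary singularities and intersections. A second criterion, for divisors that need not be ample, contains the one of Corvaja and Zannier for surfaces.

## §0. Introduction and statements

Corvaja and Zannier [CZ] deduced from the Subspace Theorem that the integral points on a nonsingular affine surface lie on a curve, under two assumptions on the components at infinity:

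- (i) no three of them meet;
- (ii) their intersection numbers satisfy an explicit inequality.

The model case is that of four numerically proportional ample curves. Levin [L1] and, independently, Autissier removed the proportionality. In dimension $n\ge2$, Autissier [A] proved degeneracy for $2n$ properly intersecting ample divisors, and Ru and Vojta [RV] found the general form of (ii). Huang, Levin and Xiao [HLX] treated certain triple points on surfaces.

Levin [L1, §5] conjectured the sharp form of such results. Suppose that at most $m$ out of $r$ divisors pass through any point. For ample divisors he predicted that the integral points have dimension at most $m/(r-m)$, so that they are finite in number when $r>2m$. For divisors of positive Iitaka dimension he predicted degeneracy when $r>2m$. He proved finiteness for $r>2mn$ ample divisors. The case $m=n$ is restated in [HL, Conj. 1.2]. For proportional divisors the problem reduces to the theory of units; see [NW].

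In the sequel $\tilde X$ is a geometrically irreducible projective variety of dimension $n$ over a number field $k$, with arbitrary singularities. The $D_1,\dots,D_r$ are effective Cartier divisors, which may share components or coincide, and we put
$$X=\tilde X\setminus(D_1\cup\dots\cup D_r).$$
Let $S$ be a finite set of places containing the archimedean ones. A subset of $X(k)$ is *$S$-integral* if it consists of $\mathcal O_S$-points of one model of finite type. A variety $V$ is *of log general type* if there is a proper birational morphism $Y\setminus\Delta\to V$ with $Y$ smooth and projective, $\Delta$ a reduced simple normal crossings divisor, and $K_Y+\Delta$ big.

Two proofs of Vojta's conjecture were announced in December 2026, one by Alpöge and a collaborator and one by OpenAI [O]; see the account in [L2, §1]. We need only the following consequence of [O, Theorem A], which is the Lang–Vojta conjecture.

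**Theorem V.** *Let $Y$ be a smooth projective variety of positive dimension over $k$, and let $\Delta$ be a reduced simple normal crossings divisor with $K_Y+\Delta$ big. Then no $S$-integral subset of $Y\setminus\Delta$ is Zariski dense.*

Those proofs are very recent, and we have not checked them. **Theorems 1 and 2 and Corollary 1 use Theorem V as a black box. The Main Theorem and its Addendum do not use it.**

When $\tilde X$ is smooth and the $D_i$ cross normally, Theorem V applies to $n+2$ ample divisors by Mori's bound on the length of extremal rays. In general it applies only after resolving singularities, which destroys the ampleness, and $X$ may fail to be of log general type (Ex. 1.2 and 1.5). To our knowledge, Levin's conjectures were not known to follow from Theorem V.

**Theorem 1.** *Suppose that the $D_i$ are ample and that no point lies on all of them. Let $Z$ be an irreducible component of the Zariski closure in $\tilde X$ of an $S$-integral subset of $X$. Then, over $\bar k$, the normalization of $Z$ is a toric variety whose open orbit is the inverse image of $X$.*

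*In particular, if $\tilde X$ is normal, the integral points on $X$ are Zariski dense for some extension of $k$ and $S$ if and only if $\tilde X$ is toric with open orbit $X$.*

Thus, for ample divisors, assumption (i) can be reduced to the absence of a point common to all of them, and (ii) can be replaced by a necessary and sufficient condition. On a surface three ample curves are enough, unless the pair is toric. The numerical consequences are those predicted by Levin.

**Theorem 2.** *Suppose that at most $m$ of the $D_i$ pass through any point.*

*(a) If the $D_i$ are ample and $r>m$, the Zariski closure of every $S$-integral subset of $X$ has dimension at most $m/(r-m)$. In particular, such a subset is finite if $r>2m$, and is not dense if $m=n$ and $r\ge n+2$.*

*(b) If each $D_i$ has positive Iitaka dimension and $r>2m$, no $S$-integral subset of $X$ is Zariski dense.*

Symmetric powers give an application to points over varying fields. It extends the finiteness of quadratic integral points on a curve with five points at infinity [CZ, Cor. 1]. It was conjectured in [L1, §5.2] and proved there for $r>2d^2mn$.

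**Corollary 1.** *Suppose that the $D_i$ are ample, that at most $m$ pass through any point, and that $r>2dm$. Then, in any affine embedding, $X$ has only finitely many points of degree at most $d$ over $k$ whose coordinates are integral over $\mathcal O_S$.*

All this rests on the following geometric result. Here varieties are taken over $\bar k$, and valuation rings are assumed to contain $\bar k$.

**Main Theorem.** *Let $\tilde X$ be normal, with function field $K$.*

*(A) Suppose that the $D_i$ are ample and that no point lies on all of them. Then one of the following holds:*

1. *$\tilde X$ is a toric variety with open orbit $X$;*
2. *a connected finite étale cover of $X$ has a dominant morphism to a positive-dimensional variety of log general type.*

*(B) Suppose instead that any two valuation rings of $K$ contain a common nonconstant regular function on $X$. Then $X$ has a dominant morphism to a positive-dimensional affine variety of log general type.*

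For a smooth affine curve, the hypothesis of (B) says that there are at least three points at infinity. For surfaces it follows from (i) and (ii) (Ex. 1.1).

**Addendum.** *In case (A), if $X$ is not of log general type, then $\mathbf G_m$ acts nontrivially on $\tilde X$, preserving every $D_i$. If moreover no $n+1$ of the $D_i$ meet and $r\ge n+2$, then $X$ is of log general type.*

We do not prove that the exceptional set for $n+2$ divisors can be chosen independently of $k$ and $S$, which is also part of [HL, Conj. 1.2(a)].

## §1. Remarks and examples

We first compare our hypotheses with those of [CZ].

**Example 1.1.** *Assumptions (i) and (ii) of the Main Theorem of [CZ] imply the hypothesis of (B).*

Let $D=\sum p_iD_i$ be as in that theorem, and put $V_N=H^0(\tilde X,ND)$ with $N$ large. By [CZ, (3.7) and Lemma 3.2], for each point $P$ at infinity there is a basis of $V_N$ whose product has positive order along every $D_i$ through $P$.

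Let $w,w'$ be two valuations. If both are centred on $X$, any nonconstant regular function will do. Otherwise use [CZ, Lemma 3.2] to choose a basis of $V_N$ adapted to the filtrations of both $w$ and $w'$, and let $f$ be its product. An adapted basis maximizes the valuation of the product. Hence $w(f)\ge0$ and $w'(f)\ge0$, with strict inequality for a valuation centred at infinity. In particular $f$ is not constant.

The next example shows how the étale cover in (A) arises.

**Example 1.2.** Remove from $\mathbf P^2$ a conic and two of its tangents, so that $X=\{y(y-x^2)\ne0\}\subset\mathbf A^2$. The group $\mathbf G_m$ acts by $(x,y)\mapsto(tx,t^2y)$, and the quotient is again isomorphic to $\mathbf G_m$. However, the étale cover $y=s^2$, with coordinates $s$ and $x/s$, is $\mathbf G_m\times(\mathbf A^1\setminus\{\pm1\})$.

Neither hypothesis of Theorem 1 can be omitted.

**Example 1.3.** A conic and a secant line have common points. Their complement $\{xy\ne1\}$ is not a torus, but it contains $\mathbf G_m^2$ as an open set, so its integral points are potentially dense.

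Nor can "ample" be weakened to "nef and big". On a quadric cone take a plane section $C$ missing the vertex and two rulings $L,L'$, and blow up a general point of $C$. The strict transform of $C$ and the pull-backs of $2L$ and $2L'$ are nef and big, and have no common point. Their complement contains an open $\mathbf G_m^2$ and also an affine line.

The numerical bounds cannot be improved either.

**Example 1.4.** Repeat each coordinate hyperplane of $\mathbf P^e$ exactly $c$ times. Then $m=ec$, $r=(e+1)c$, and $X=\mathbf G_m^e$ has dimension $m/(r-m)$. Taking $e=1$ shows that $r>2m$ is needed in both parts of Theorem 2. For Corollary 1, take a map of degree $d$ from a curve to $\mathbf P^1$ and remove two unramified fibres.

**Example 1.5.** The bound in Theorem 2(a) concerns each integral set separately. Take three concurrent lines in $\mathbf P^2$ and a fourth line, counted twice, that misses their common point. Then $m=3$, $r=5$ and $X\cong\mathbf G_m\times(\mathbf P^1\setminus\{0,1,\infty\})$. Every integral set lies on finitely many lines, but as $k$ and $S$ vary these lines fill the plane.

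Finally, some remarks on the method. For proportional divisors, $X$ is finite over a subvariety of a torus, and (A) follows from Kawamata's structure theorem [Ka]. In general $X$ may have no nonconstant units, and we find the torus action by another route. For surfaces, Lemma 2.1 below can be read off from the classification of open surfaces (see [KMc]), so the novelty lies mainly in dimension at least three. The absence of affine lines in boundary strata, which drives Lemma 2.2, is the "Mori hyperbolicity" studied by Lu and Zhang and by Svaldi [Sv]. Passing to the leading part of a derivation is a standard device in the theory of locally nilpotent derivations.

## §2. Tools from birational geometry

We recall three known facts. A *birational contraction* is a birational map whose inverse contracts no divisor. Subscripts will denote push-forwards.

**(M1)** [BCHM, Thm. 1.2 and Cor. 3.9.2]. Let $(Y,\Gamma)$ be a projective $\mathbf Q$-factorial klt pair, with $\Gamma$ a big $\mathbf R$-divisor and $K_Y+\Gamma$ pseudo-effective. Then there is a $(K_Y+\Gamma)$-nonpositive birational contraction to a $\mathbf Q$-factorial klt pair $(Y_1,\Gamma_1)$ with $K_{Y_1}+\Gamma_1$ semiample.

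**(M2)** [BCHM, Cor. 1.3.3]. If $Y_1$ is projective, $\mathbf Q$-factorial and klt, and $K_{Y_1}$ is not pseudo-effective, there is a birational contraction to a $\mathbf Q$-factorial Mori fibre space $Y_2\to Z_2$. If $Z_2$ is a point, all nonzero effective divisors on $Y_2$ are ample, and any two have linearly equivalent positive multiples.

**(M3)** [KM, Thm. 4.15]. A log canonical surface germ whose reduced boundary has two branches has a log resolution on which the crepant pull-back of the boundary is its reduced inverse image.

We use (M1) and (M2) over fields $K_0$ finitely generated over $\bar k$. For this one spreads out over a variety with function field $K_0$, applies the relative statements of [BCHM], and passes to the generic fibre.

**Lemma 2.1.** *Let $\operatorname{Spec}A$ be an affine variety of positive dimension over $\bar k$, with function field $K$, which is not of log general type. Then there is a field $K_0$ with $\bar k\subset K_0\subsetneq K$ such that one of the following holds:*

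*(a) there is a valuation $w$ of $K$, trivial on $K_0$, with $w(f)<0$ for all $f\in A\setminus K_0$;*

*(b) $K=K_0(u)$ with $u$ transcendental over $K_0$, and $A\subset K_0[u,u^{-1}]$.*

*In either case there are valuations $w,w'$, trivial on $K_0$, such that every $f\in A\setminus K_0$ has a pole at one of them.*

*Proof.* Let $K_0\subsetneq K$ be a subfield containing $\bar k$ and algebraically closed in $K$. Call it *admissible* if there are a normal projective variety $F$ over $K_0$ with function field $K$, and a reduced divisor $\Delta_F$, such that the elements of $A$ are regular outside $\Delta_F$ and $K_F+\Delta_F$ is not big. By assumption $\bar k$ is admissible. Fix an admissible $K_0$ of maximal transcendence degree, and work over $K_0$.

Let $f_1,\dots,f_M$ generate $A$. Choose a resolution $Y\to F$ on which $(1:f_1:\dots:f_M)$ is a morphism, and let $H$ be the pull-back of the hyperplane at infinity. Then $H$ is effective, big and base point free. We may assume that its support $\Delta$ has simple normal crossings. Each component of $\Delta$ is a pole of some $f_l$, so the push-forward of $\Delta$ to $F$ is at most $\Delta_F$. Hence $K_Y+\Delta$ is not big.

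Let $\tau$ be the least real number for which $K_Y+\Delta+\tau H$ is pseudo-effective. Then $\tau\ge0$, and this divisor is not big. Take a general effective $H'\sim_{\mathbf Q}H$ with small coefficients, and for small $\epsilon>0$ put
$$\Gamma=\Delta-\epsilon H+(\tau+\epsilon)H'.$$
The pair $(Y,\Gamma)$ is klt, the divisor $\Gamma$ is big, and $(Y,\Delta+\tau H')$ is log canonical. Moreover $\Gamma\sim_{\mathbf R}\Delta+\tau H'$.

Apply (M1), and let $Y_1\to Z_1$ be the fibration defined by $K_{Y_1}+\Gamma_1$. Its generic fibre has positive dimension, and on it $K_{Y_1}+\Delta_1\equiv-\tau H_1$ is not big. The elements of $A$ are regular outside $\Delta_1$, since no divisor has been extracted. So the function field of $Z_1$ is admissible. By maximality $Z_1$ is a point, that is,
$$K_{Y_1}+\Delta_1+\tau H_1'\sim_{\mathbf R}0. \tag{2.1}$$

Since $A\not\subset K_0$, we have $\Delta_1\ne0$. Therefore $K_{Y_1}$ is not pseudo-effective, and (M2) applies. Relation (2.1) persists on $Y_2$, and the same maximality argument shows that $Z_2$ is a point. In particular $-(K_{Y_2}+\Delta_2)$ is nef.

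The map $Y\dashrightarrow Y_1$ does not decrease the discrepancies of $(Y,\Delta+\tau H')$, and $Y_1\dashrightarrow Y_2$ is crepant for the resulting pair by (2.1). Hence $(Y_2,\Delta_2)$ is log canonical.

If $\Delta_2$ is prime, then (a) holds with $w=\operatorname{ord}_{\Delta_2}$. Indeed, an element of $A$ with no pole along $\Delta_2$ is regular on $Y_2$, and so lies in $K_0$.

Otherwise let $E,E'$ be two components of $\Delta_2$. There is $u\in K$ with divisor $aE-bE'$, where $a,b>0$. We claim that $\dim Y_2=1$.

Suppose not, and let $p:Y_3\to Y_2$ be the normalized graph of $u$. The fibres of $p$ have dimension at most one, so every exceptional divisor dominates a codimension two component of $E\cap E'$. Apply (M3) at the generic point of that component. On the resolution it provides, the divisor of $u$ is supported on the normal crossings boundary. So the indeterminacy of $u$ is removed by repeatedly blowing up crossing points, and every divisor so obtained has coefficient $1$ in the crepant boundary. Consequently
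$$K_{Y_3}+\Delta_3=p^*(K_{Y_2}+\Delta_2),$$
where $\Delta_3$ is the reduced sum of the strict transform of $\Delta_2$ and the exceptional divisors. This divisor is anti-nef on the generic fibre of $u:Y_3\to\mathbf P^1$, which has positive dimension. The algebraic closure of $K_0(u)$ in $K$ is therefore admissible, contrary to maximality. This proves the claim.

Now $\deg(K_{Y_2}+\Delta_2)\le0$. So $Y_2$ has genus zero, and $\Delta_2=E+E'$ consists of two rational points. Choosing $u$ with divisor $E-E'$ gives (b).

For the last assertion, take $w'=w$ in case (a), and the places $u=0,\infty$ in case (b). ///

The next lemma turns case (b) into a group action.

**Lemma 2.2.** *Assume the hypotheses of (A), and put $A=\bar k[X]$. Let $\xi$ be a $\bar k$-derivation of $K$ such that every $f\in A$ is a finite sum of eigenvectors of $\xi$ in $K$ with integer eigenvalues. Then $\xi$ generates an action of $\mathbf G_m$ on $\tilde X$ which preserves every $D_i$.*

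*Proof.* The open sets $\tilde X\setminus D_i$ are affine and cover $\tilde X$. Let $A_i\subset A$ be their coordinate rings. For $f\in A$, the elements $\xi^Nf$ ($N\ge0$) span a finite-dimensional space over $\bar k$. Hence

$$\text{their orders along any prime divisor are bounded below.}\tag{2.2}$$

Suppose that $\xi$ has a pole along a prime divisor $P\subset\tilde X$. Let $t$ be a uniformizer of $\mathcal O_P$. Write $\xi=t^{-a}\eta$, where $a\ge1$ and $\eta$ is a derivation of $\mathcal O_P$ with $\eta(\mathcal O_P)\not\subset t\mathcal O_P$. Let $I$ be the nonempty set of indices $i$ with $P\not\subset D_i$. For $i\in I$, the ring $\mathcal O_P$ is a localization of $A_i$.

Assume first that $\eta(t)$ is a unit. Then $\operatorname{ord}_P(\xi g)=\operatorname{ord}_P(g)-a-1$ whenever $\operatorname{ord}_P(g)\ne0$. Choose $f\in A_i$ of order $1$, with $i\in I$. Then $\xi^Nf$ has order $1-N(a+1)$ for all $N$, contradicting (2.2).

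Hence $\eta(t)\in t\mathcal O_P$. Then $\xi$ induces a derivation $\bar\xi$ of degree $-a$ on the graded ring
$$\bigoplus_{j\in\mathbf Z}t^j\mathcal O_P/t^{j+1}\mathcal O_P=\bar k(P)[t,t^{-1}],$$
and $\bar\xi$ is not zero on $\bar k(P)$. Put $\Lambda=\bar k(P)(t)$, and consider the ring homomorphism
$$\mathcal O_P\to\Lambda[[z]],\qquad f\mapsto\sum_{N\ge0}\frac{\bar\xi^N(\bar f)}{N!}\,z^N,$$
where $\bar f$ is the residue of $f$.

The element $\bar\xi^N(\bar f)$ is the class of $\xi^Nf$ in degree $-Na$. By (2.2), the series is therefore a polynomial for $f\in A_i$, $i\in I$. We obtain a nonconstant morphism $\mathbf A^1_\Lambda\to P_\Lambda$ which avoids every $D_i$ with $i\in I$. Extend it to $\mathbf P^1_\Lambda$. By ampleness, the image of $\infty$ lies on all these $D_i$. It also lies on the remaining ones, because they contain $P$. This contradicts the absence of a common point.

Thus $\xi$ has no poles. By normality it preserves the coordinate ring of each $\tilde X\setminus D_i$ and of each intersection of these sets. The eigencomponents of $f$ are polynomials in $\xi$ applied to $f$, so all these rings are graded by the eigenvalues, compatibly with restriction. The corresponding actions of $\mathbf G_m$ glue. The resulting action preserves the support of each $D_i$, and hence $D_i$ itself, since $\mathbf G_m$ is connected. ///

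## §3. Proofs

We treat the Main Theorem and the Addendum first, and then derive the Diophantine statements.

*Proof of the Main Theorem, (A).* The plan is as follows. If $X$ is not of log general type, the two lemmas produce an action of $\mathbf G_m$. A suitable quotient again satisfies the hypotheses, so induction applies to it. If the quotient is a torus, the action splits off on an étale cover, and induction applies to the other factor.

We use induction on $n$, the case $n=0$ being trivial. Put $A=\bar k[X]$. We may assume that $X$ is not of log general type, since otherwise (2) holds.

**Step 1: the action.** Apply Lemma 2.1. Suppose that (a) holds. The centre of $w$ on $\tilde X$ is not contained in some $D_i$, so $w\ge0$ on the coordinate ring of the affine set $\tilde X\setminus D_i$. That ring then lies in $K_0$, which forces $K_0=K$, a contradiction.

So (b) holds. Lemma 2.2, applied to $\xi=u\,d/du$, gives a nontrivial action of $\mathbf G_m$ on $\tilde X$ preserving the $D_i$.

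**Step 2: the quotient.** For $x\in\tilde X$, let $x_0$ and $x_\infty$ be the limits of $t\cdot x$ as $t\to0$ and $t\to\infty$. Let $L$ be a nonzero combination of the $D_i$ with nonnegative integer coefficients, linearized so that its canonical section is invariant.

Embed $\tilde X$ by a basis of eigensections $z_l$ of a very ample multiple $NL$, with $t$ multiplying the coordinate $z_l$ by $t^{c_l}$. The weight $\mu_L$ of $L$ at fixed points is then given by
$$N\mu_L(x_0)=\min\{c_l:z_l(x)\ne0\},\qquad N\mu_L(x_\infty)=\max\{c_l:z_l(x)\ne0\}.$$
It is additive in $L$ and takes finitely many values. If $x$ is not fixed, then $\mu_L(x_0)<\mu_L(x_\infty)$. Writing $\mu_i=\mu_{D_i}$, the invariance of the canonical section gives
$$\mu_i(x_0)\le0\le\mu_i(x_\infty)\qquad\text{if }x\notin D_i. \tag{3.1}$$

Let $W$ be the set of fixed points where $\mu_L$ is minimal. It is closed, and it is the image, under the morphism $x\mapsto x_0$, of the dense open set where some coordinate of minimal weight is nonzero. Hence $W$ is irreducible and independent of $L$. By (3.1), $\mu_i(W)\le0$ for every $i$. Put
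$$I=\{i:\mu_i(W)=0\},\qquad J=\{j:\mu_j(W)<0\},\qquad \Omega=\{x\notin W:\ x_0\in W\}.$$

Let $y\in\Omega$. Since the divisors have no common point, there are $i,j$ with $y_0\notin D_i$ and $y_\infty\notin D_j$. By (3.1), $\mu_i(W)=0$ and $\mu_j(W)<\mu_j(y_\infty)=0$. As the divisors are closed and invariant, we obtain:
$$\text{for each }y\in\Omega\text{ there is }(i,j)\in I\times J\text{ with }y\notin D_i\cup D_j. \tag{3.2}$$
In particular $I$ and $J$ are nonempty. Applying (3.1) to one index in each of them shows that $X\subset\Omega$.

For $(i,j)\in I\times J$ and large $N$, the ample divisor $L_{ij}=ND_i+D_j$ has negative weight on $W$ and positive weight at all other fixed points. By the Hilbert–Mumford criterion [MFK, Thm. 2.1], its stable and semistable loci both equal $\Omega$.

Hence there is a geometric quotient $q:\Omega\to\tilde V$, independent of $(i,j)$, with $\tilde V$ normal and projective of dimension $n-1$. A multiple of $L_{ij}|_\Omega$ is the pull-back of an effective ample Cartier divisor $G_{ij}$ on $\tilde V$. By (3.2), the $G_{ij}$ have no common point. Every index lies in $I$ or $J$, so the complement $V=\tilde V\setminus\bigcup G_{ij}$ satisfies $q^{-1}(V)=X$.

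The induction hypothesis thus applies to $\tilde V$ and the $G_{ij}$. If (2) holds for $V$, it holds for $X$, by pulling back the cover. We may therefore assume that $V$ is a torus.

**Step 3: the splitting.** Write $A=\bigoplus_{c\in\mathbf Z}A^{(c)}$ for the grading by weights, so that $A^{(0)}=\bar k[V]$. No point of $X$ is fixed, because $X\subset\Omega$. So no orbit in $X$ has a limit in $X$. It follows that at each point of $X$ some homogeneous element of positive weight is nonzero, and so is one of negative weight.

By quasi-compactness there is $N>0$ for which the ideal $A^{(N)}A^{(-N)}$ of $A^{(0)}$ has no zero on $V$. Then $A^{(N)}$ is an invertible $A^{(0)}$-module. Since a torus has trivial Picard group, $A^{(N)}$ is generated by one element $v$, and $v$ is a unit of $A$. For $f\in A^{(c)}$ we have $f^N\in v^cA^{(0)}$. Hence
$$(q,v):X\to V\times\mathbf G_m$$
is finite and surjective.

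Put $X_1=v^{-1}(1)$. The action map $\mathbf G_m\times X_1\to X$ is the base change of $t\mapsto t^N$ along $v$, so it is finite and étale. In particular $X_1$ is normal. Let $X_2$ be a connected component of $X_1$. The normalization of its closure in $\tilde X$, with the pull-backs of the $D_i$, satisfies the hypotheses of (A) in dimension $n-1$, and its open part is $X_2$.

If (2) holds for $X_2$, it holds for $\mathbf G_m\times X_2$, and hence for $X$. Otherwise $T=\mathbf G_m\times X_2$ is a torus. The composite
$$T\to X\to V\times\mathbf G_m$$
is a finite surjective morphism of tori, hence an isogeny up to translation. As $X$ is a normal intermediate cover, it is the quotient of $T$ by a finite subgroup. So $X$ is a torus.

Finally, apply Lemma 2.2 to the derivations $u_l\,\partial/\partial u_l$, where $u_1,\dots,u_n$ are coordinates on this torus. The action of $X$ on itself extends to $\tilde X$, which proves (1). ///

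*Proof of the Main Theorem, (B).* Call a set of nonconstant regular functions on $X$ *rich* if any two valuation rings of $K$ contain a common member of it. Valuation rings extend to larger fields, so richness may be tested in any subfield containing the set.

The space of valuation rings is quasi-compact, and the sets $\{R:f\in R\}$ are open in it [ZS, Ch. VI, §17]. The square of this space is quasi-compact too, so the hypothesis gives a finite rich set. Let $\mathcal F$ be a minimal one. Put $A=\bar k[\mathcal F]$, and replace $K$ by the fraction field of $A$. The morphism $X\to\operatorname{Spec}A$ is dominant, and its target has positive dimension.

Suppose that $\operatorname{Spec}A$ is not of log general type, and take $K_0,w,w'$ from Lemma 2.1. Let $R_0,R_0'$ be valuation rings of $K_0$. Extend $R_0$ to the residue field of $w$ and compose with $w$. This gives a valuation ring $R\subset\mathcal O_w$ of $K$ with $R\cap K_0=R_0$. Construct $R'\subset\mathcal O_{w'}$ from $R_0'$ in the same way.

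Some $f\in\mathcal F$ lies in $R\cap R'$. It has no pole at $w$ or $w'$, so it belongs to $K_0$, and hence to $R_0\cap R_0'$. Thus $\mathcal F\cap K_0$ is rich. It is a proper subset of $\mathcal F$ because $K_0\ne K$, and this contradicts minimality. ///

*Proof of the Addendum.* The first assertion is Step 1. For the second, note that any $l\le n$ of the $D_i$ meet in dimension exactly $n-l$. Otherwise, by ampleness, $n+1$ of them would meet.

Suppose that a nontrivial action exists. Use the notation of Step 2, and put $a=\dim W\le n-1$. The $D_j$ with $j\in J$ contain $W$, so $|J|\le n-a$ and $|I|\ge a+2$. For $i\in I$ the canonical section of $D_i$ has minimal weight, so
$$x\notin D_i\iff x_0\in W\setminus D_i. \tag{3.3}$$

Let $Z$ be the intersection of $a+1$ divisors with indices in $I$. It has dimension $n-a-1\ge0$. If $Z$ met $W$, then by (3.3) it would contain a fibre of the morphism $x\mapsto x_0$ over $W$, and such fibres have dimension at least $n-a$. So $Z\cap W=\emptyset$, and (3.3) gives $Z=\{x:x_0\notin W\}$. By (3.3) again, $Z$ lies in every $D_i$ with $i\in I$. Thus $a+2$ of the divisors meet in dimension $n-a-1$, which is impossible. ///

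*Proof of Theorem 1.* We use standard properties of integral sets, each valid after a finite enlargement of $k$ and $S$. They are preserved by morphisms. They lift along proper birational morphisms, outside a proper closed subset. They lift along finite étale covers, by the Chevalley–Weil theorem [V, Thm. 1.4.11]. Together with Theorem V, these show that a variety satisfying (2) has no Zariski dense integral set.

Let $Z'$ be the normalization of $Z$. The $D_i$ pull back to effective ample Cartier divisors on $Z'$ with no common point, and their complement contains a dense integral set. So (2) fails for $Z'$, and (A) gives (1).

Conversely, a torus splits over a finite extension of $k$. It then has a dense integral set as soon as $\mathcal O_S^*$ is infinite. ///

*Proof of Theorem 2.* (a) Since $r>m$, Theorem 1 applies. Let $Z'$ be the normalization of a component of dimension $e\ge1$. As a projective toric variety, it has at least $e+1$ fixed points; choose $e+1$ of them.

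The complement in $Z'$ of the pull-back of $D_i$ is an invariant affine open set, so it contains at most one fixed point. Each of the $r$ divisors therefore contains at least $e$ of the chosen points. Each point lies on at most $m$ divisors. Hence
$$re\le m(e+1),\qquad\text{that is,}\qquad e\le \frac m{r-m}.$$

(b) We may assume that $\tilde X$ is normal. For each $i$, choose a nonconstant function $f_i$ that is regular outside $D_i$. The centre of a valuation ring is contained in at most $m$ of the $D_i$. Since $r>2m$, given two valuation rings, some $f_i$ is regular at both centres and so lies in both rings. Now apply (B) and Theorem V. ///

*Proof of Corollary 1.* Consider the points of exact degree $e\le d$. The divisor $\sum_l\mathrm{pr}_l^*D_i$ on $\tilde X^e$ descends to an effective ample Cartier divisor on the symmetric power $\tilde X^{(e)}$. At most $em$ of these $r$ divisors pass through any point, and their complement is $X^{(e)}$.

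The conjugates of a point of degree $e$ define a $k$-rational point of $X^{(e)}$. The coordinate ring of $X^{(e)}$ is generated by finitely many symmetric polynomials with integer coefficients in the coordinates of the $e$ factors. For the points in question these take values in $\mathcal O_S$, so we obtain an $S$-integral subset of $X^{(e)}$. It is finite by Theorem 2(a), because $r>2em$. ///
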